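\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,array,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{\textbf{Remark}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\F}{\mathrm{F}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}

\title{Covariance Estimation from Quadratic Sampling:\\
An Elementary Proof via a Replacement Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Chi and Goldsmith proved that trace minimization recovers all
$n\times n$ covariance matrices of rank $r$ from $O(nr)$ sub-Gaussian
quadratic measurements. Their guarantee holds with exponentially high
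probability and tolerates both $\ell_1$-bounded noise and inexact rank. We
give a short, elementary proof of the full theorem. Its main step is a union
bound in which the logarithm of the size of a set is replaced by its mean
width, and which is proved by changing one summand at a time. This step does
the work of the restricted isometry property in the original proof, and of
truncation, bounded differences, symmetrization and contraction in later
small-ball proofs. A coordinate swap removes the need for the Hanson--Wright
inequality, so that no concentration theorem is invoked. The same argument
gives the companion theorems for Toeplitz low-rank, sparse, and sparse
rank-one matrices.
\end{abstract}

\section{Introduction}

A device that monitors a high-dimensional signal can often record only the
average energy of a few linear projections. This happens in the sketching of
data streams, in noncoherent receivers and in optics. If the signal has
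covariance matrix $\Sigma\in\R^{n\times n}$, the recorded data are
\begin{equation}\label{eq:model}
y_i=a_i^\top\Sigma a_i+\eta_i,\qquad i=1,\dots,m,
\end{equation}
with known sensing vectors $a_i\in\R^n$ and unknown noise $\eta\in\R^m$.

The main theorem of Chen, Chi and Goldsmith \cite[Theorem 1]{CCG} states that
a semidefinite program estimates every approximately rank-$r$ covariance matrix
from \eqref{eq:model} once $m$ exceeds a constant multiple of $nr$. They also
treat three further structures: Toeplitz and low-rank, sparse, and sparse and
rank-one. This paper gives a simpler proof of these results.

\subsection{Motivation}

The error $H$ of trace minimization is either small already or satisfies
$\|H\|_*\le4\sqrt r\|H\|_\F$. The task is therefore to show that
\[
\sum_{i=1}^m|a_i^\top Ha_i|\ge cm\|H\|_\F
\]
for all such $H$ at once. For one fixed $H$ this is easy: each factor
$\exp(-|a_i^\top Ha_i|/\|H\|_\F)$ has mean bounded away from $1$, so their
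product has exponentially small mean. Most of the machinery in the known proofs
serves to pass from one $H$ to all of them. We show that the computation for
one $H$ can be carried out with the maximum over $H$ left in place.

\subsection{Contributions}

Our contribution is the proof, which is simplified in two places.
\begin{enumerate}
\item \textbf{Uniformity and high probability in one step.}
Lemma~\ref{lem:replace} bounds the Laplace transform of the smallest value of
$\sum_i|\ip{X_i}{h}|$ over a set of vectors $h$. Its proof uses the triangle
inequality, $1+x\le e^x$, and Jensen's inequality.
\item \textbf{Moments by a coordinate swap.} The difference of two measurements
factors as $(a-b)^\top H(a+b)$. Exchanging the $j$th coordinates of $a$ and $b$
flips one sign in $a-b$ and fixes $a+b$. The second and fourth moments can then
be computed as for a sum of independent variables (Lemma~\ref{lem:moments}).
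\end{enumerate}
The remaining ingredients are a net of the unit sphere of $\R^n$ and a
comparison of eigenvalues. No result of \cite{CCG} or of its successors is
assumed.

\subsection{Related Work}

The rank-one Gaussian case is phase retrieval by PhaseLift, first analyzed with
dual certificates \cite{CSV,CL}. The proof in \cite{CCG} establishes a two-sided
restricted isometry property (RIP-$\ell_2/\ell_1$) on low-rank matrices and then
cuts the error into low-rank blocks. Cai and Zhang \cite{CZ} independently used
a similar condition.

The shortest proofs known to us follow Mendelson's small-ball method
\cite{KM,Men,Tropp}. It was applied to rank-one measurements of low-rank
matrices in \cite{KRT,KKRT}, and to sub-Gaussian phase retrieval in \cite{KS}.
Recently Huang and Li \cite{HLheavy} used it to handle complex sensing vectors
whose entries have only $4+\delta$ moments, a generality we do not pursue. These
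proofs quote the small-ball inequality, which in turn rests on three theorems
about empirical processes. Table~\ref{tab:compare} lists what each route needs.

\begin{table}[h]
\caption{Ingredients of the proofs of low-rank recovery}\label{tab:compare}
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{p{2.2cm}|p{4.1cm}|p{5.1cm}|p{3.6cm}}
\hline
Step & RIP proof \cite{CCG} & Small-ball proofs \cite{KRT,KKRT,KS,HLheavy}
 & This paper\\
\hline
One matrix & Hanson--Wright, moment interpolation
 & Paley--Zygmund; beyond the Gaussian case, Hanson--Wright or decoupling
 & coordinate swap\\
All matrices & Bernstein, net of low-rank matrices, upper and lower RIP
 & truncation, bounded differences, symmetrization, contraction
 & Lemma~\ref{lem:replace}\\
Spectral norm & not needed
 & sphere net and Bernstein, or covariance estimation theorems
 & sphere net and Jensen\\
Error analysis & tangent space, block decomposition
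 & descent cone or null space property & eigenvalue comparison\\
\hline
\end{tabular}
\end{table}

Several ideas below are borrowed. The plan of comparing a one-point estimate
with a mean width is that of the small-ball method, from which
Proposition~\ref{prop:lower} could also be derived. Subtracting measurements in
pairs, and the circulant embedding in the Toeplitz case, come from \cite{CCG}.
Changing one summand at a time is Lindeberg's device and is also how the
contraction principle is proved \cite{LT}. Potentials that combine past losses
with a random linear future are used in online learning \cite{RSS}. Creating
random signs by exchanging independent copies is classical. The rank-one case of
our eigenvalue comparison appears in \cite{KS}, and the support decomposition
for sparse rank-one matrices follows \cite{LV,CCG}. We are not aware of an
earlier appearance of Lemma~\ref{lem:replace} or of its one-step inequality
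\eqref{eq:onestep}.

\subsection{Organization}

Section~\ref{sec:results} states the guarantees. Section~\ref{sec:lower} states
the lemmas and deduces the main theorem, and Section~\ref{sec:conclusion}
concludes. Appendices~\ref{app:replace}--\ref{app:norm} prove the three
probabilistic lemmas, which completes the proof of the main theorem.
Appendix~\ref{app:others} is needed only for the three other structures.

\subsection{Notations}

The spectral, Frobenius and nuclear norms of a matrix $M$ are $\|M\|$,
$\|M\|_\F$ and $\|M\|_*$. The norms $\|M\|_1$ and $\|M\|_\infty$ are entrywise,
and $\ip{M}{H}=\Tr(M^\top H)$. The singular values are
$\sigma_1(M)\ge\sigma_2(M)\ge\cdots$, and $\Sigma_r$ is a best rank-$r$
approximation of $\Sigma$. We put $\cA(M)=(a_i^\top Ma_i)_{i=1}^m$, so that
$y=\cA(\Sigma)+\eta$. For a random variable $\xi$ we write
$\|\xi\|_{L_q}=(\E|\xi|^q)^{1/q}$.

\section{Convex Programs and Their Performance Guarantees}\label{sec:results}

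The sampling model is that of \cite{CCG}. The $a_i$ are independent copies of a
vector $z$ whose entries are i.i.d.\ and sub-Gaussian, with
\begin{equation}\label{eq:sampling}
\E z_j=0,\qquad \E z_j^2=1,\qquad \mu_4:=\E z_j^4>1.
\end{equation}
We use sub-Gaussianity in its standard vector form
\cite[Lemmas 5.5 and 5.24]{Ver}: for some $K$ that is at most an absolute
multiple of the sub-Gaussian norm of $z_1$,
\begin{equation}\label{eq:K}
\E\exp\big(\ip{z}{x}^2/K^2\big)\le2\qquad\text{for all unit vectors }x.
\end{equation}
As in the proofs of \cite{CCG}, constants may depend on the law of an entry.
Precisely, $c$, $c_0$, $c_1$ and $C$ are positive and depend only on $K$ and
$\mu_4$.

\subsection{Recovery of Low-Rank Covariance Matrices}

Let $\hat\Sigma$ be any solution of
\begin{equation}\label{eq:tracemin}
\text{minimize }\Tr(M)\quad\text{subject to}\quad M\succeq0,\quad
\|y-\cA(M)\|_1\le\epsilon_1 .
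\end{equation}

\begin{theorem}\label{thm:main}
Let $1\le r\le n$ and $m\ge c_1nr$. With probability at least $1-e^{-c_0m}$, for
all $\Sigma\succeq0$ and all $\eta$ with $\|\eta\|_1\le\epsilon_1$,
\begin{equation}\label{eq:main}
\|\hat\Sigma-\Sigma\|_\F\le\frac{\|\Sigma-\Sigma_r\|_*}{\sqrt r}
+C\frac{\epsilon_1}{m}.
\end{equation}
\end{theorem}

This is \cite[Theorem 1]{CCG}, with constant $1$ in front of the first term.
\begin{enumerate}
\item \textbf{Exact and universal recovery.} Without noise, one draw of the
sensing vectors recovers every covariance matrix of rank at most $r$.
\item \textbf{Stable recovery.} The matrix $\Sigma$ may have full rank, and the
noise may be chosen after the sensing vectors are known.
\item \textbf{Explicit constants.} With $\kappa=\min\{4,2(\mu_4-1)\}$, the proof
gives $c_1=O(K^{12}/\kappa^3)$, $1/c_0=O(K^8/\kappa^2)$ and
$C=O(K^4/\kappa^{3/2})$.
\end{enumerate}

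\subsection{Recovery under the Other Structural Assumptions}

In this subsection $n\ge2$. Each conclusion holds with probability at least
$1-e^{-c_0m}$, simultaneously for all targets, all admissible noise vectors and
all solutions of the program.

\begin{theorem}[Toeplitz low-rank]\label{thm:toep}
Let $m\ge c_1r\log^2n$. If $\Sigma\succeq0$ is Toeplitz,
$\|\eta\|_2\le\epsilon_2$, and $\hat\Sigma$ minimizes $\Tr(M)$ over Toeplitz
matrices $M\succeq0$ with $\|y-\cA(M)\|_2\le\epsilon_2$, then
\[
\|\hat\Sigma-\Sigma\|_\F\le\frac{\|\Sigma-\Sigma_r\|_*}{\sqrt r}
+C\frac{\epsilon_2}{\sqrt m}.
\]
\end{theorem}

\begin{theorem}[Sparse]\label{thm:sparse}
Let $1\le k\le n^2$ and $m\ge c_1k\log(en^2/k)$. If $\Sigma\succeq0$ has best
$k$-term approximation $\Sigma_\Omega$, $\|\eta\|_1\le\epsilon_1$, and
$\hat\Sigma$ minimizes $\|M\|_1$ under the constraints of \eqref{eq:tracemin},
then
\[
\|\hat\Sigma-\Sigma\|_\F\le\frac{\|\Sigma-\Sigma_\Omega\|_1}{\sqrt k}
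+C\frac{\epsilon_1}{m}.
\]
\end{theorem}

\begin{theorem}[Sparse and rank-one]\label{thm:spr}
Let $1\le k\le n$, $0<\rho\le1$, $0<\lambda\le\rho/\sqrt k$ and
$m\ge c_1\lambda^{-2}\log n$. Suppose $\Sigma=xx^\top$, where the best $k$-term
approximation $x_\Omega$ of $x\neq0$ obeys
$\|x_\Omega\|_2\ge\rho\|x_\Omega\|_1$. If $\|\eta\|_1\le\epsilon_1$ and
$\hat\Sigma$ minimizes $\Tr(M)+\lambda\|M\|_1$ under the constraints of
\eqref{eq:tracemin}, then
\[
\|\hat\Sigma-xx^\top\|_\F\le\|xx^\top-x_\Omega x_\Omega^\top\|_*
+\lambda\|xx^\top-x_\Omega x_\Omega^\top\|_1+C\frac{\epsilon_1}{m}.
\]
\end{theorem}

\begin{remark}
These statements cover Theorems 2--4 of \cite{CCG}, where we read $\log(n^2/k)$
as $\log(en^2/k)$ so that it does not vanish at $k=n^2$. The Toeplitz theorem of
\cite{CCG} needs $\mu_4\le3$ and $r\log^{10}n$ measurements, and has failure
probability $n^{-2}$. The sharper form above was obtained for exactly low-rank
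matrices by Huang and Li \cite{HLtoep}, who use the small-ball method and also
allow $\mu_4=1$.
\end{remark}

\section{A Uniform $\ell_1$ Lower Bound for Quadratic Measurements}
\label{sec:lower}

\subsection{The Replacement Inequality}

Let $X_1,\dots,X_N$ be independent copies of a random vector $X$, and suppose
that $\E e^{-|\ip{X}{h}|}\le1-p$ for each $h$ in a finite set $\cH$. The union
bound gives
\[
\E\max_{h\in\cH}e^{-\sum_i|\ip{X_i}{h}|}\le\exp(\log|\cH|-pN).
\]
The next lemma replaces $\log|\cH|$ by twice the mean width of $\cH$.

\begin{lemma}\label{lem:replace}
Let $X$ be an integrable random vector in a Euclidean space, with the same law
as $-X$, and let $X_1,\dots,X_N$ be independent copies of $X$. Let $\cH$ be a
nonempty compact set such that $\E e^{-|\ip{X}{h}|}\le1-p$ for every $h\in\cH$.
Then
\[
\E\exp\Big(-\min_{h\in\cH}\sum_{i=1}^N|\ip{X_i}{h}|\Big)\le
\exp\Big(2\,\E\max_{h\in\cH}\sum_{i=1}^N\ip{X_i}{h}-pN\Big).
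\]
\end{lemma}
\begin{proof}See Appendix~\ref{app:replace}.\end{proof}

\subsection{The Lower Bound for Quadratic Measurements}

Assume $m\ge2$, and put
\[
N=\lfloor m/2\rfloor\ge m/3,\qquad
B_i=a_{2i-1}a_{2i-1}^\top-a_{2i}a_{2i}^\top,\qquad S=\sum_{i=1}^NB_i .
\]
The $B_i$ are i.i.d., $B_i$ has the same law as $-B_i$, and
$\sum_i|\ip{B_i}{H}|\le\|\cA(H)\|_1$. The following two lemmas supply the
constant $p$ and the width.

\begin{lemma}\label{lem:moments}
There are $\theta,p>0$, depending only on $K$ and $\mu_4$, such that
$\E e^{-\theta|\ip{B_1}{H}|}\le1-p$ for every symmetric $H$ with $\|H\|_\F=1$.
\end{lemma}
\begin{proof}See Appendix~\ref{app:moments}.\end{proof}

\begin{lemma}\label{lem:norm}
If $N\ge n$, then $\E\|S\|\le8K^2\sqrt{nN}$.
\end{lemma}
\begin{proof}This is a standard estimate. Appendix~\ref{app:norm} contains a
proof.\end{proof}

From now on $c=p/(18\theta)$ and $c_0=p/6$.

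\begin{proposition}\label{prop:lower}
Let $\cH$ be a nonempty compact set of symmetric matrices of unit Frobenius
norm, and suppose that
\[
W(\cH):=\E\max_{H\in\cH}\ip{S}{H}\le cm .
\]
Then, with probability at least $1-e^{-c_0m}$, every $H\in\cH$ obeys
$\|\cA(H)\|_1\ge cm$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:moments}, Lemma~\ref{lem:replace} applies to
$X_i=\theta B_i$. Markov's inequality bounds the failure probability by
$\exp(\theta cm+2\theta W(\cH)-pN)\le\exp(3\theta cm-pm/3)=e^{-c_0m}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} via the Lower Bound}
\label{sec:proofmain}

\begin{lemma}\label{lem:cone}
If $\Sigma\succeq0$ and $\Sigma+H\succeq0$, then
$\|H\|_*\le\Tr(H)+2\sqrt r\|H\|_\F+2\|\Sigma-\Sigma_r\|_*$.
\end{lemma}
\begin{proof}
Let $\nu_1\ge\dots\ge\nu_n\ge0$ be the positive parts of the eigenvalues of
$-H$, so that $\|H\|_*=\Tr(H)+2\sum_j\nu_j$. The first $r$ of them sum to at
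most $\sqrt r\|H\|_\F$. Since $-H\preceq\Sigma$, the min-max principle gives
$\nu_j\le\sigma_j(\Sigma)$, so the others sum to at most
$\|\Sigma-\Sigma_r\|_*$.
\end{proof}

To prove the theorem, let
\[
\cH_r=\{H=H^\top:\ \|H\|_\F=1,\ \|H\|_*\le4\sqrt r\},\qquad
c_1=\max\{2,(32K^2/c)^2\}.
\]
For $m\ge c_1nr$, Lemma~\ref{lem:norm} gives
$W(\cH_r)\le4\sqrt r\,\E\|S\|\le32K^2\sqrt{nrm}\le cm$. We work on the event
that Proposition~\ref{prop:lower} provides for $\cH_r$. It does not depend on
$\Sigma$ or $\eta$.

Put $H=\hat\Sigma-\Sigma$. Since $\Sigma$ is feasible for \eqref{eq:tracemin},
we have $\Tr(H)\le0$ and $\|\cA(H)\|_1\le2\epsilon_1$. If
$\sqrt r\|H\|_\F\le\|\Sigma-\Sigma_r\|_*$, then \eqref{eq:main} holds.
Otherwise Lemma~\ref{lem:cone} shows that $H/\|H\|_\F\in\cH_r$, and hence
\[
cm\|H\|_\F\le\|\cA(H)\|_1\le2\epsilon_1 .
\]
This proves \eqref{eq:main} with $C=2/c$. \qed

\begin{remark}
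The extension in \cite[Section II-E]{CCG} to indefinite symmetric $\Sigma$ also
follows. There $\hat\Sigma$ minimizes $\|M\|_*$ over symmetric $M$ with
$\|y-\cA(M)\|_1\le\epsilon_1$. As in \cite{OMFH}, combine
$\|\Sigma+H\|_*\le\|\Sigma\|_*$ with Mirsky's inequality
$\sum_j|\sigma_j(\Sigma)-\sigma_j(H)|\le\|\Sigma+H\|_*$ \cite{Mir} to get
$\sum_{j>r}\sigma_j(H)\le\sum_{j\le r}\sigma_j(H)+2\|\Sigma-\Sigma_r\|_*$.
Thus $\|H\|_*\le2\sqrt r\|H\|_\F+2\|\Sigma-\Sigma_r\|_*$, and the proof ends as
above.
\end{remark}

\section{Conclusions and Future Work}\label{sec:conclusion}

Universal and stable recovery from quadratic measurements follows from two
moments of a single measurement, one mean width, and the replacement inequality.
The inequality itself asks only for symmetry and integrability, and tail
assumptions enter only through its two inputs. It would be interesting to know
whether a refinement can give the sharp constant in the sample complexity, which
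the present argument does not approach.

\appendices

\section{Proof of Lemma \ref{lem:replace}}\label{app:replace}

All maxima are over $h\in\cH$.

\emph{One summand.} We claim that every continuous $f:\cH\to\R$ satisfies
\begin{equation}\label{eq:onestep}
\E\exp\Big(\max\big[f(h)-|\ip{X}{h}|\big]\Big)\le e^{w-p},
\qquad\text{where }w=\E\max\big[f(h)+2\ip{X}{h}\big].
\end{equation}
Adding a constant to $f$ multiplies both sides by the same factor, so assume
$\max f=f(h_0)=0$. Put
\[
Z=\max\big[f(h)-|\ip{X}{h}|\big],\qquad Z_0=-|\ip{X}{h_0}|,\qquad
g(x)=\max\big[f(h)+\ip{x}{h-h_0}\big].
\]
Clearly $Z\le0$, and the choice $h=h_0$ shows that $Z\ge Z_0$ and $g\ge0$. By
the triangle inequality,
\[
Z-Z_0\le\max\big[f(h)+|\ip{X}{h-h_0}|\big]\le g(X)+g(-X).
\]
By the symmetry of $X$, the right side has mean $\E\max[2f(h)+2\ip{X}{h}]$,
which is at most $w$ because $f\le0$. The exponential function is $1$-Lipschitz
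on $(-\infty,0]$, so
\[
\E e^{Z}\le\E e^{Z_0}+\E(Z-Z_0)\le1-p+w\le e^{w-p}.
\]

\emph{All summands.} For $0\le i\le N$ define
\[
\Phi_i=\E\bigg[\max\Big[-\sum_{j\le i}|\ip{X_j}{h}|+2\sum_{j>i}\ip{X_j}{h}\Big]
\ \bigg|\ X_1,\dots,X_i\bigg].
\]
The lemma asserts that $\E e^{\Phi_N}\le e^{\Phi_0-pN}$. Fix $i\ge1$, and write
$\E_i$ and $\E_{>i}$ for integration over $X_i$ and over $(X_j)_{j>i}$. The
function $f(h)=-\sum_{j<i}|\ip{X_j}{h}|+2\sum_{j>i}\ip{X_j}{h}$ does not involve
$X_i$. Set
\[
D=\max\big[f(h)-|\ip{X_i}{h}|\big]-\E_i\max\big[f(h)+2\ip{X_i}{h}\big].
\]
Then $\Phi_i-\Phi_{i-1}=\E_{>i}D$, and \eqref{eq:onestep} says that
$\E_ie^D\le e^{-p}$. Jensen's inequality yields
\[
\E_i\,e^{\Phi_i-\Phi_{i-1}}\le\E_{>i}\,\E_i\,e^{D}\le e^{-p}.
\]
Hence $\E e^{\Phi_i}\le e^{-p}\,\E e^{\Phi_{i-1}}$ for $i=1,\dots,N$, which
proves the lemma. \qed

\section{Proof of Lemma \ref{lem:moments}}\label{app:moments}

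Write $B_1=zz^\top-z'z'^\top$ with $z'$ an independent copy of $z$, and let
$h_j$ be the $j$th column of $H$. Since $H$ is symmetric,
\[
\xi:=\ip{B_1}{H}=(z-z')^\top H(z+z')=\sum_{j=1}^n\zeta_j,\qquad
\zeta_j=(z_j-z_j')\ip{h_j}{z+z'}.
\]
Exchanging $z_j$ and $z'_j$ preserves the law of $(z,z')$, changes the sign of
$\zeta_j$, and fixes every other $\zeta_l$. So a monomial in
$\zeta_1,\dots,\zeta_n$ has mean zero unless all its exponents are even, and
\[
\E\xi^2=\sum_j\E\zeta_j^2,\qquad
\E\xi^4\le3\sum_{j,l}\E\zeta_j^2\zeta_l^2
\le3\Big(\sum_j\|\zeta_j\|_{L_4}^2\Big)^2 .
\]
The summands of $\zeta_j=\sum_lH_{jl}(z_j-z_j')(z_l+z_l')$ are orthogonal in
$L_2$, so
\[
\E\zeta_j^2=2(\mu_4-1)H_{jj}^2+4\sum_{l\ne j}H_{jl}^2\ge\kappa\|h_j\|_2^2,
\qquad\kappa=\min\{4,2(\mu_4-1)\}.
\]
From \eqref{eq:K} and $e^t\ge1+t^4/24$ for $t\ge0$ we get
$\|\ip{z}{x}\|_{L_8}\le24^{1/8}K\|x\|_2\le\frac32K\|x\|_2$. Hence
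$\|\zeta_j\|_{L_4}\le9K^2\|h_j\|_2$ by Cauchy--Schwarz. Since
$\sum_j\|h_j\|_2^2=1$,
\begin{equation}\label{eq:moments}
\E\xi^2\ge\kappa,\qquad\E\xi^4\le\beta:=3^9K^8 .
\end{equation}
Finally, $e^{-|t|}\le1-t^2+t^4$ for all real $t$. This is clear for $|t|\ge1$,
and follows from $e^{-|t|}\le e^{-t^2}$ for $|t|\le1$. With
$\theta^2=\kappa/(2\beta)$ and $p=\kappa^2/(4\beta)$ we obtain
$\E e^{-\theta|\xi|}\le1-\theta^2\kappa+\theta^4\beta=1-p$. \qed

\section{Proof of Lemma \ref{lem:norm}}\label{app:norm}

Let $M=xx^\top$ for a unit vector $x$. The variable $\xi=\ip{B_1}{M}/K^2$ has a
symmetric law and is at most $\ip{a_1}{x}^2/K^2$, so \eqref{eq:K} gives
\begin{equation}\label{eq:cosh1}
\E\cosh\big(\ip{B_1}{M}/K^2\big)=\E e^{\xi}\le2 .
\end{equation}
For $0\le t\le1$, the power series shows that
$\cosh(t\xi)\le1+t^2(\cosh\xi-1)$. Thus
$\E e^{\pm t\xi}=\E\cosh(t\xi)\le e^{t^2}$, and by independence
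\begin{equation}\label{eq:coshN}
\E\cosh\big(t\ip{S}{M}/K^2\big)\le e^{Nt^2}.
\end{equation}
The unit sphere has a $\frac14$-net $\mathcal N$ with at most $9^n$ points, and
$\|S\|\le2\max_{x\in\mathcal N}|x^\top Sx|$ \cite[Lemmas 5.2 and 5.4]{Ver}. By
Jensen's inequality and $e^{|s|}\le2\cosh s$,
\[
\exp\Big(\frac{t\,\E\|S\|}{2K^2}\Big)\le2\cdot9^n e^{Nt^2}\le e^{3n+Nt^2}.
\]
Take $t=\sqrt{n/N}$. \qed

\section{Proof of Theorems \ref{thm:toep}--\ref{thm:spr}}\label{app:others}

Put $H=\hat\Sigma-\Sigma$. In each case we exhibit a fixed set $\cH$ with two
properties. First, $H/\|H\|_\F\in\cH$ whenever $\|H\|_\F$ exceeds the noise-free
part of the claimed bound. Second, $W(\cH)\le cm$ when $c_1$ is large.
Proposition~\ref{prop:lower} then finishes the proof as in
Section~\ref{sec:proofmain}. For Theorem~\ref{thm:toep} one uses
$\|\cA(H)\|_1\le2\sqrt m\,\epsilon_2$ in the last step.

If $\|M\|_*\le1$, the symmetric part of $M$ is a convex combination of matrices
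$\pm xx^\top$ with $\|x\|_2=1$. By convexity the bound \eqref{eq:cosh1}, and
hence \eqref{eq:coshN}, holds for every such $M$. Given $J$ such matrices $M_j$,
let $R_k$ be the root mean square of the $k$ largest numbers $|\ip{S}{M_j}|$.
Since $s\mapsto\cosh\sqrt s$ is convex, \eqref{eq:coshN} gives
$\E\cosh(tR_k/K^2)\le(J/k)e^{Nt^2}$. Jensen's inequality with $t=\sqrt{L/N}$
yields
\begin{equation}\label{eq:topk}
\E R_k\le2K^2\sqrt{NL}\qquad\text{whenever }L:=\log(eJ/k)\le N .
\end{equation}

\subsection{Toeplitz Low-Rank Matrices}

By Lemma~\ref{lem:cone} we may take for $\cH$ the Toeplitz matrices in $\cH_r$.
Then $W(\cH)\le4\sqrt r\,\E\|\cT(S)\|$, where $\cT$ is the orthogonal projection
that averages each diagonal. The matrix $\cT(S)$ is a principal submatrix of a
symmetric circulant matrix of order $2n-1$, whose eigenvalues are
\[
\ip{S}{G_\omega},\qquad
G_\omega=\Big[\frac{\cos(\omega(j-l))}{n-|j-l|}\Big]_{j,l=0}^{n-1},\qquad
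\omega\in\frac{2\pi}{2n-1}\{0,\dots,2n-2\}.
\]
Put $\Lambda=3+\log(2n)$. Summing along diagonals gives
$\|G_\omega\|_\F^2\le2(1+\log n)\le2\Lambda$.

We also have $\|G_\omega\|_*\le\Lambda$. Indeed, $G_\omega$ is the real part of
$UG_0U^*$ for a diagonal unitary $U$, so it suffices to treat $G_0$. With
$u_s=(s^j)_{j=0}^{n-1}$ and $v_s=(s^{n-1-j})_{j=0}^{n-1}$,
\[
G_0=\int_0^1\big[s^{n-1-|j-l|}\big]_{j,l}\,ds
=\int_0^1\Big(u_sv_s^\top+v_su_s^\top-s^{n-1}\big[s^{|j-l|}\big]_{j,l}\Big)ds .
\]
The matrix $[s^{|j-l|}]_{j,l}$ is the correlation matrix of an autoregressive
process, so its nuclear norm equals its trace $n$. Hence
$\|G_0\|_*\le\sum_{j=0}^{n-1}\frac2{2j+1}+1\le\Lambda$.

Let $\xi=\ip{B_1}{G_\omega}$ and $t=N^{-1/2}$. For large $c_1$ we have
$2t\Lambda\le K^{-2}$, so $\E\cosh^2(t\xi)\le\E\cosh(2t\xi)\le2$ by
\eqref{eq:cosh1}. Also $\E\xi^4\le4\beta\Lambda^2$ by \eqref{eq:moments}. The
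inequality $\cosh s\le1+\frac12s^2\cosh s$ and Cauchy--Schwarz now give
$\E\cosh(t\xi)\le1+\sqrt{2\beta}\,\Lambda/N$. By independence and Jensen's
inequality,
\[
\exp\big(t\,\E\|\cT(S)\|\big)\le4n\,e^{\sqrt{2\beta}\,\Lambda}.
\]
Therefore $W(\cH)\le4(1+\sqrt{2\beta})\Lambda\sqrt{rN}\le cm$ for large $c_1$.
\qed

\subsection{Sparse Matrices}

Let $\Omega$ index the $k$ largest entries of $\Sigma$. From
$\|\Sigma+H\|_1\le\|\Sigma\|_1$ and the triangle inequality,
\[
\|H\|_1\le2\|H_\Omega\|_1+2\|\Sigma-\Sigma_\Omega\|_1
\le2\sqrt k\|H\|_\F+2\|\Sigma-\Sigma_\Omega\|_1 .
\]
So we may take $\cH=\{H=H^\top:\|H\|_\F=1,\ \|H\|_1\le4\sqrt k\}$. Form $R_k$
from the $n^2$ entries of $S$. The $k$ largest entries have Euclidean norm
$\sqrt kR_k$, and the others have magnitude at most $R_k$. Thus
$\ip{S}{H}\le5\sqrt kR_k$ on $\cH$. For large $c_1$, \eqref{eq:topk} gives
$W(\cH)\le10K^2\sqrt{Nk\log(en^2/k)}\le cm$. \qed

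\subsection{Sparse Rank-One Matrices}

For $I\subseteq\{1,\dots,n\}$ write $M=M_I+M^I$, where $M_I$ keeps the entries
in $I\times I$ and $M^I$ keeps the others. Let $I$ be the support of $x_\Omega$,
so that $\Sigma_I=x_\Omega x_\Omega^\top$. Put
$\tau=\|\Sigma^I\|_*+\lambda\|\Sigma^I\|_1$ and
$s=\operatorname{sign}(x_\Omega)$. Since $\hat\Sigma$ has a nonnegative diagonal
and $\|\Sigma_I\|_1=s^\top\Sigma_Is$,
\[
\Tr(H)\ge\Tr(H_I)-\|\Sigma^I\|_*,\qquad
\|\hat\Sigma\|_1-\|\Sigma\|_1\ge s^\top H_Is+\|H^I\|_1-2\|\Sigma^I\|_1 .
\]
The optimality of $\hat\Sigma$ therefore implies
\begin{equation}\label{eq:opt}
\Tr(H_I)+\lambda s^\top H_Is+\lambda\|H^I\|_1\le2\tau .
\end{equation}
Lemma~\ref{lem:cone}, applied to $\Sigma_I$ and $H_I$ with $r=1$, gives
$\Tr(H_I)\ge\|H_I\|_*-2\|H\|_\F$. Next let $v$ be the component of $s$
orthogonal to $x_\Omega$. Then $v^\top H_Iv=v^\top\hat\Sigma_Iv\ge0$, while
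$\|s-v\|_2=\|x_\Omega\|_1/\|x_\Omega\|_2\le1/\rho$ and $\|s+v\|_2\le2\sqrt k$.
Hence
\[
\lambda s^\top H_Is\ge\lambda(s-v)^\top H_I(s+v)\ge-2\|H\|_\F .
\]
Inserting both bounds in \eqref{eq:opt} gives
$\|H_I\|_*+\lambda\|H^I\|_1\le4\|H\|_\F+2\tau$. So we may take
\[
\cH=\bigcup_{|I|\le k}
\big\{H=H^\top:\ \|H\|_\F=1,\ \|H_I\|_*+\lambda\|H^I\|_1\le6\big\}.
\]
Now use \eqref{eq:topk} for the maximum $R_1$ twice: for the $n^2$ entries of
$S$, and for the at most $(9n)^k$ matrices $uu^\top$ with $u$ in a
$\frac14$-net of the sphere of a $k$-dimensional coordinate subspace. For large
$c_1$ this gives
\[
W(\cH)\le6\,\E\max_{|I|=k}\|S_I\|+\frac6\lambda\,\E\|S\|_\infty
\le24K^2\sqrt{N(1+k\log(9n))}+\frac{12K^2}{\lambda}\sqrt{N\log(en^2)}\le cm,
\]
because $k\le\lambda^{-2}$ and $m\ge c_1\lambda^{-2}\log n$. \qed

\end{document}
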